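\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\GW}{\mathsf{GW}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\Cp}{\mathsf{Cap}}
\newcommand{\ta}{\tilde{a}}
\newcommand{\Rh}{\widehat{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{The local Gromov-Witten theory of curves\\ in arbitrary rank}
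\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the equivariant Gromov-Witten theory of a direct sum of any
number of line bundles on a curve. The solution covers all degrees,
genera, levels, relative conditions, and even descendents, with no
restriction on the torus weights. The TQFT is diagonalized by means of
one equation of Bethe type.

In rank at least 3, the genus expansion in each fixed degree is proven
to diverge for almost all weights, unless the curve is elliptic and
the line bundles have degree 0. The rationality theorem of Bryan and
Pandharipande therefore fails for general weights in every rank
above~2.
\end{abstract}

\section{Introduction}

\subsection{Local curves}
Let $X$ be a nonsingular projective complex curve of genus $g$, and let
\[
N=L_1\oplus\dots\oplus L_r
\]
be a sum of line bundles of \emph{level} $\kk=(k_1,\dots,k_r)$, where
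$k_j=\deg L_j$. A torus scales the summands with weights
$t_1,\dots,t_r$. The residue invariants of $N$ in degree $d\geq 1$ are
collected in the series
\[
\mathsf{Z}'_d(N)=\sum_h u^{2h-2}\int_{[\Mb^\bullet_h(X,d)]^{vir}}
e(-R^\bullet\pi_*f^*N).
\]

Bryan and Pandharipande \cite{BP} solved the case $r=2$. They arranged
the relative invariants in a semisimple TQFT, determined the TQFT by a
recursion in the degree, and proved rationality in $q=-e^{\ii u}$. For
$t_1+t_2=0$, they also found the eigenvalues in closed form. Their
method uses dimension constraints which hold only for integrands with
at most two Hodge classes. We study here all ranks.

\subsection{Earlier work}
In rank 2, Schimpf \cite{Sch} has expressed the stable pairs theory of
absolute local curves, with descendents, by Bethe roots. In rank 4
with $\sum t_j=0$ and $\det N=K_X$, Brini and Schuler \cite{BS} and
Giacchetto, Pandharipande, and Schuler \cite{GPS} conjecture an
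equivalence with $K$-theoretic stable pairs, for which see also
\cite{Mon}. The resolved conifold with weights in opposite pairs is
computed in \cite{BS}. A degree 1 formula is deduced in \cite{GPS}
from a conjecture on quintuple Hodge integrals.

In general rank, quantum Riemann-Roch \cite{CG,FP} and the Virasoro
constraints for curves \cite{OP2} give an algorithm for each absolute
invariant separately. Nesterov's wall-crossing \cite{Nes} relates the
theory of a product with a curve to the orbifold theory of a symmetric
product, by a change of variables defined through localization
integrals. Neither result evaluates the TQFT.

\subsection{Results}
After removal of a monomial, $\mathsf{Z}'_d(N)$ is a power series
$\GW_d(g\,|\,\kk)$ in
\[
\theta_j=u\sqrt{t_1\cdots t_r}\,/\,t_j .
\]
The same holds with relative conditions $\mu^1,\dots,\mu^m$, see
\eqref{residue}. Let
\begin{equation}\label{Rdef}
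R(z)=\exp\sum_{n\geq1}\gamma_nz^{2n-1},\qquad
\gamma_n=\frac{B_{2n}}{2n(2n-1)}\sum_{j=1}^r\theta_j^{2n-1},
\end{equation}
where $B_{2n}$ is the Bernoulli number. For each partition $\lambda$,
there is a unique series $y_\lambda(x)=x+O(\theta)$ in
$\Q[x][[\theta]]$ which solves the \emph{Bethe equation}
\begin{equation}\label{bethe0}
R(1/z)\sum_{i\geq1}e^{z\,y_\lambda(\lambda_i-i+\frac12)}=\frac1z+O(z).
\end{equation}
Explicit formulas in Section \ref{sec:bethe} produce, from the
solutions, series $\Delta_\lambda$ and $\eta_{\lambda,j}$ and a matrix
$\sU_{\lambda\mu}(0)$. They deform $\dim\lambda/d!$, $1$, and the
normalized character table of $S_d$ respectively. No integrals over
moduli spaces occur in the formulas.

\begin{theorem}\label{main}
For all $r$, $d$, $g$, $\kk$, and all partitions $\mu^1,\dots,\mu^m$
of $d$,
\[
\GW_d(g\,|\,\kk)_{\mu^1\dots\mu^m}=\sum_{\lambda\vdash d}
\Delta_\lambda^{2-2g-m}\ \prod_{j=1}^r\eta_{\lambda,j}^{k_j}\
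\prod_{i=1}^m\sU_{\lambda\mu^i}(0).
\]
\end{theorem}

For example, let $\sE_\lambda(z)$ be the left side of \eqref{bethe0},
and let
\begin{equation}\label{Kdef}
K_\lambda(z)=\tfrac12\sE_\lambda(z)\sE_\lambda(-z)
-\tfrac12\sE_\emptyset(z)\sE_\emptyset(-z).
\end{equation}
The eigenvalues of the level raising operators are
\begin{equation}\label{eta0}
\eta_{\lambda,j}=\exp\Big(\frac{\theta_j}{2}[z^2](\sE_\lambda-\sE_\emptyset)
-\sum_{n\geq1}\frac{B_{2n}}{2n}\theta_j^{2n}\,[z^{2n}]K_\lambda\Big).
\end{equation}
Theorem \ref{full} adds the descendents of all even classes of $X$.

The solution is a formal series. By our second result, no formula in
functions meromorphic at $u=0$ can exist for general weights.

\begin{theorem}\label{div}
Let $r\geq3$ and $d\geq1$. If $g=1$ and $\kk=0$, then
$\mathsf{Z}'_d(N)$ is the number of partitions of $d$. In every other
case, $\mathsf{Z}'_d(N)$ has radius of convergence $0$ in $u$ for
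almost all $(t_1,\dots,t_r)\in\C^r$.
\end{theorem}

\subsection{Methods}
We localize the cap with respect to a rotation of $\PP^1$ of weight
$s$. In rank 0, the limit $s\to0$ of the vertex is obtained from the
Virasoro constraints of Okounkov and Pandharipande \cite{OP2}. An
explicit solution of these constraints was first given by Nekrasov
\cite{Nek}, who also pointed to multi-trace deformations and quantum
integrable systems. The Hodge classes are then inserted by the
operators of Faber and Pandharipande \cite{FP} in Givental's form
\cite{Giv}. Regularity of the cap at $s=0$ yields both the eigenvalues
and the eigenvectors.

The last step adapts an idea familiar from \cite{Giv} and from
quasimap theory \cite{Ok}. A Hessian formula for the genus adding
operator is typical of the Bethe/gauge correspondence of Nekrasov and
Shatashvili \cite{NS}.

\section{The residue theory}

\subsection{Partition functions}
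Let $\Mb^\bullet_{h,n}(X,\mu^1,\dots,\mu^m)$ be the space of
$n$-pointed relative stable maps of degree $d$. As in \cite{BP},
domains may be disconnected, no connected component is contracted, and
the relative points of the domain are not ordered. Let
$\omega\in H^2(X)$ be the point class. We write
\[
c_\theta=\sum_i\theta^ic_i,\quad a(\psi)=\sum_{n\geq0}a_n\psi^n,\quad
b(\psi)=\sum_{n\geq0}b_n\psi^n,\quad \ta(\psi)=a(\psi)-\psi .
\]
Define $\GW_d(g\,|\,\kk)_{\mu^1\dots\mu^m}\in\Q[[\theta,a,b]]$ to be
\begin{equation}\label{GWdef}
\sum_{h,n}\frac1{n!}\int_{[\Mb^\bullet_{h,n}(X,\mu^1,\dots,\mu^m)]^{vir}}
\prod_{j=1}^rc_{\theta_j}(-R^\bullet\pi_*f^*L_j)
\prod_{i=1}^n\big(a(\psi_i)+b(\psi_i)\,\mathrm{ev}_i^*\omega\big).
\end{equation}
In the Introduction, $a=b=0$.

Let $\delta=\sum_i(d-l(\mu^i))$. The unpointed space has virtual
dimension $2h-2+d(2-2g)-\delta$, and $-R^\bullet\pi_*f^*L_j$ has rank
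$h-1-dk_j$. With $\hbar=u\sqrt{t_1\cdots t_r}$, the relative residue
series is therefore
\begin{equation}\label{residue}
\mathsf{Z}'_d(N)_{\mu^1\dots\mu^m}=\hbar^{d(2g-2)+\delta}\prod_jt_j^{-dk_j}\cdot
\GW_d(g\,|\,\kk)_{\mu^1\dots\mu^m}\Big|_{a=b=0,\ \theta_j=\hbar/t_j}.
\end{equation}

We assign degree $1$ to $\theta_j$, degree $2n-1$ to $\gamma_n$, and
degree $n+1$ to $a_n$ and $b_n$. Double brackets in these variables
denote completion by degree. The $\gamma_n$ will often be treated as
independent and specialized by \eqref{Rdef} afterwards. We abbreviate
\[
\partial_n=\frac{\partial}{\partial a_n},\qquad
\nabla_z=\sum_{n\geq0}z^{n+1}\partial_n .
\]

\subsection{Gluing formulas}\label{gluing}
Let $\zz(\mu)=|\mathrm{Aut}\,\mu|\prod\mu_i$. When $X$ acquires a node,
the series \eqref{GWdef} is recovered from the normalization by
imposing $\mu$ at both preimages of the node, multiplying by
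$\zz(\mu)$, and summing over $\mu\vdash d$. For a separating node, the
level and the variables $b$ may be split additively between the two
sides in any way, while both sides carry the variables $a$.

These rules follow from Li's degeneration formula \cite{Li} exactly as
in \cite[Theorem 3.2]{BP}. The normalization sequence changes
$R^\bullet\pi_*f^*L_j$ by a trivial bundle, which does not affect
$c_{\theta_j}$.

\section{The Bethe equation}\label{sec:bethe}

\subsection{Conventions for partitions}
Let $\varsigma(z)=e^{z/2}-e^{-z/2}$. For a partition $\lambda$, let
$x_i=\lambda_i-i+\frac12$. The content $c(\Box)$ of a box is its column
minus its row, and $c_\lambda$ is the total content. The sum
\begin{equation}\label{edef}
\ee_\lambda(z)=\sum_{i\geq1}e^{zx_i}
=\frac1{\varsigma(z)}+\varsigma(z)\sum_{\Box\in\lambda}e^{c(\Box)z}
\end{equation}
converges for $\mathrm{Re}\,z>0$ and continues meromorphically. Define a
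linear functional on $\Q[x]$ by
\[
\langle e^{zx}\rangle_\lambda=\ee_\lambda(z)-1/z .
\]
Then $\langle1\rangle_\lambda=0$,
$\langle x\rangle_\lambda=|\lambda|-\frac1{24}$, and
$\langle x^2\rangle_\lambda=2c_\lambda$. For polynomials in two
variables, let
\[
\mathcal{B}_\lambda(P)=\frac12\big\langle\!\big\langle P(x,\xi)
\big\rangle\!\big\rangle_\lambda
-\Big\langle\int_0^xP(x,\xi)\,d\xi\Big\rangle_\lambda ,
\]
where the double bracket acts on both variables.

Suppose $y\in\Q[x][[\gamma,a]]$ equals $x$ in degree 0. The sum
$\sum_ie^{zy(x_i)}$ is taken coefficientwise in $\gamma$ and $a$: we
expand $e^{z(y(x)-x)}$ and replace $x^n$ by $\ee_\lambda^{(n)}(z)$.
Each coefficient is meromorphic with poles in $2\pi\ii\mathbb{Z}$.
Laurent expansions are taken at $z=0$ unless stated otherwise.

The normalized character table is
$\sX_{\lambda\mu}=\chi^\lambda_\mu/\zz(\mu)$. Its inverse has entries
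$\zz(\mu)\sX_{\lambda\mu}$.

\subsection{Two potentials}
Let $y(x)=y(x;a)\in\Q[x][[a]]$ be the inverse function of
\[
f(v)=v-\sum_{n\geq0}a_n\frac{v^n}{n!}.
\]
Let $y_0=y(0)$ and $\mathsf{L}(x,\xi)=\log\frac{y(x)-y(\xi)}{x-\xi}$.
Define
\[
F_\lambda(a)=\Big\langle xy-\int_0^yf(v)\,dv\Big\rangle_\lambda
+\frac12\int_0^{y_0}f(v)^2dv,\qquad
G_\lambda(a)=\mathcal{B}_\lambda(\mathsf{L}).
\]
We have $F_\lambda(0)=c_\lambda$ and $G_\lambda(0)=0$. From
$\nabla_zf=-ze^{zv}$ and $\nabla_zy=zy'e^{zy}$, we find
\begin{align}
\nabla_zF_\lambda&=\langle e^{zy}\rangle_\lambda
-z\int_0^{y_0}e^{zv}f(v)\,dv,\label{dF}\\
\nabla_w\nabla_zF_\lambda&=zw\Big(\langle y'e^{(z+w)y}\rangle_\lambda
+\int_0^{y_0}e^{(z+w)v}dv\Big).\label{ddF}
\end{align}

\begin{lemma}\label{phi}
The sum $\phi_\lambda(z;a)=\sum_ie^{zy(x_i;a)}$ equals
$\ta(-1/z)+\nabla_zF_\lambda$.
\end{lemma}

\begin{proof}
For $z>0$, the $n$th derivative of $1/z$ is
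$\int_{-\infty}^0x^ne^{zx}dx$. Hence, coefficientwise,
\[
\phi_\lambda-\langle e^{zy}\rangle_\lambda=\int_{-\infty}^0e^{zy(x)}dx
=\int_{-\infty}^{y_0}e^{zv}f'(v)\,dv
=-z\int_{-\infty}^{y_0}e^{zv}f(v)\,dv .
\]
The interval $(-\infty,0]$ contributes $\ta(-1/z)$. Now apply \eqref{dF}.
\end{proof}

\subsection{The solution}
With descendents, the Bethe equation for $y_\lambda\in\Q[x][[\gamma,a]]$,
equal to $x$ in degree 0, is
\begin{equation}\label{bethe}
\sE_\lambda(z):=R(1/z)\sum_ie^{zy_\lambda(x_i)}=\ta(-1/z)+O(z).
\end{equation}
Here $O(z)$ denotes a series in positive powers of $z$. Define $a'$
and $V$ by
\[
\ta'(\psi)=R(\psi)\,\ta(\psi),\qquad
\sum_{p,q\geq0}V_{pq}\psi^pw^q=\frac{1-R(\psi)R(w)}{\psi+w}.
\]
The entry $V_{pq}$ is homogeneous of degree $p+q+1$.

\begin{lemma}\label{solve}
Equation \eqref{bethe} has a unique solution. It is
$y_\lambda(x)=y(x;a^*)$, where
\begin{equation}\label{fixed}
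a^*_p=a'_p+\sum_qV_{pq}\,\partial_qF_\lambda(a^*).
\end{equation}
\end{lemma}

\begin{proof}
By inverting $y_\lambda$, we may write $y_\lambda=y(x;a^*)$ for unique
series $a^*_p$ without constant terms which tend to 0 with $p$. Put
$\psi=-1/z$, and note $R(\psi)R(-\psi)=1$. By Lemma \ref{phi},
equation \eqref{bethe} becomes
\[
\ta^*(\psi)=R(\psi)\ta(\psi)-\sum_q\partial_qF_\lambda(a^*)\,
R(\psi)\big[R(-\psi)(-\psi)^{-q-1}\big]_{\geq0},
\]
where the bracket retains the nonnegative powers. Since
\[
\sum_qw^q\big[R(-\psi)(-\psi)^{-q-1}\big]_{\geq0}
=-\frac{R(-\psi)-R(w)}{\psi+w},
\]
we obtain \eqref{fixed}. The entries of $V$ have positive degree, so
iteration of \eqref{fixed} converges to the unique solution.
\end{proof}

Let $F''_\lambda$ be the Hessian matrix, given by \eqref{ddF}. Define
\begin{align}
W_\lambda&=F_\lambda(a^*)-\frac12\sum_{p,q}V_{pq}\,
\partial_pF_\lambda(a^*)\,\partial_qF_\lambda(a^*),\label{Wdef}\\
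\Gamma_\lambda&=G_\lambda(a^*)
-\frac12\log\det\big(1-VF_\lambda''(a^*)\big).\label{Gamdef}
\end{align}
The determinant is finite in each degree. By \eqref{fixed},
$\partial W_\lambda/\partial a'_p=\partial_pF_\lambda(a^*)$. Together
with Lemma \ref{phi}, the chain rule gives
\begin{equation}\label{EW}
\sE_\lambda(z)=\ta(-1/z)+\nabla_zW_\lambda .
\end{equation}

\subsection{Eigenvalues and eigenvectors}
Specialize $\gamma$ by \eqref{Rdef}, and let
$\Wb_\lambda=W_\lambda-W_\emptyset$. The eigenvalues are
\begin{align}
\Delta_\lambda&=\frac{\dim\lambda}{d!}\exp(\Gamma_\lambda-\Gamma_\emptyset),
\nonumber\\
\eta_{\lambda,j}&=\exp\Big(-\frac{\theta_j}2\sum_n\ta_n\partial_n\Wb_\lambda
-\theta_j^2\frac{\partial\Wb_\lambda}{\partial\theta_j}\Big).\label{etadef}
\end{align}
Let $\Wb$ and $\sR(s)$ be the diagonal matrices, indexed by partitions
of $d$, with entries $\Wb_\lambda$ and $\sR_\mu(s)=\prod_iR(s/\mu_i)$.
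Let
\[
\sN(s)=e^{\Wb/s}\,\sX\,\sR(-s)\,\sX^{-1}e^{-\Wb/s},
\]
a matrix over $\Q((1/s))[[\theta,a]]$. Since $\sN=1$ at $\theta=0$, the
linear equation
\begin{equation}\label{Udef}
[\sN(s)\,\sU(s)]_{\geq0}=\sX
\end{equation}
has a unique solution over $\Q[s][[\theta,a]]$, namely
\[
\sU=\sX+[(1-\sN)\sX]_{\geq0}
+\big[(1-\sN)[(1-\sN)\sX]_{\geq0}\big]_{\geq0}+\cdots .
\]
Theorem \ref{main} is the case $a=b=0$ of the following result.

\begin{theorem}\label{full}
The descendent series \eqref{GWdef} equals
\[
\sum_{\lambda\vdash d}\Delta_\lambda^{2-2g-m}\
e^{\sum_nb_n\partial_n\Wb_\lambda}\
\prod_{j=1}^r\eta_{\lambda,j}^{k_j}\ \prod_{i=1}^m\sU_{\lambda\mu^i}(0).
\]
\end{theorem}

\section{The theory in rank 0}

Let $\chi=2-2g-m$. Let $\mathcal{Z}_d$, for $d\geq0$, be the series
\eqref{GWdef} at $\theta=0$ with contracted connected components
allowed. The series \eqref{GWdef} itself at $\theta=0$ is
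$\mathcal{Z}_d/\mathcal{Z}_0$.

We use two results of Okounkov and Pandharipande, see \cite{OP1} and
\cite[Theorems 1 and 3]{OP2}. The first is the Gromov-Witten/Hurwitz
correspondence,
\[
\mathcal{Z}_d\big|_{a=0}=\sum_{\lambda\vdash d}
\Big(\frac{\dim\lambda}{d!}\Big)^\chi
\exp\Big(\sum_nb_n\frac{\langle x^{n+1}\rangle_\lambda}{(n+1)!}\Big)
\prod_i\sX_{\lambda\mu^i}.
\]
The second consists of the Virasoro constraints. For $n\geq-1$, let
\[
\delta_n=\sum_{l\geq1}\frac{(n+l)!}{(l-1)!}\,\ta_l\,\partial_{n+l}.
\]
The series $\mathcal{Z}_d$ is annihilated by
$\delta_{-1}+\sum_{l\geq1}b_l\partial_{b_{l-1}}+a_0b_0$. For each
$n\geq0$, its restriction to $a_0=0$ is annihilated by
\begin{multline}\label{vir}
\delta_n+\sum_{l\geq0}\frac{(n+l+1)!}{l!}b_l\partial_{b_{n+l}}
+\chi\sum_{l\geq1}\frac{(n+l)!}{(l-1)!}\Big(\sum_{p=0}^n\frac1{l+p}\Big)
\ta_l\partial_{b_{n+l-1}}\\
+\frac\chi2\sum_{p=1}^{n-1}p!\,(n-p)!\,\partial_{b_{p-1}}\partial_{b_{n-p-1}}.
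\end{multline}
The constraints determine $\mathcal{Z}_d$ from its value at $a=0$. We
need the solution in the following form, compare \cite{Nek}.

\begin{proposition}\label{rank0}
$\displaystyle\ \mathcal{Z}_d=\sum_{\lambda\vdash d}
\Big(\frac{\dim\lambda}{d!}e^{G_\lambda}\Big)^\chi
e^{\sum_nb_n\partial_nF_\lambda}\prod_i\sX_{\lambda\mu^i}$.
\end{proposition}

\begin{proof}
The formula holds at $a=0$ by \eqref{dF}. We check the constraints on
each summand. We have $\delta_nf=v^{n+1}f'$, and so
$\delta_ny=-y^{n+1}$. In particular, $\delta_{-1}G_\lambda=0$ and
$\delta_{-1}\phi_\lambda=-z\phi_\lambda$. The first constraint then
follows from Lemma \ref{phi}.

Now let $a_0=0$ and $n\geq0$. Then $y_0=0$ and
$\partial_lF_\lambda=\langle y^{l+1}\rangle_\lambda/(l+1)!$. Hence
\[
\delta_n\partial_lF_\lambda=-\frac{(n+l+1)!}{l!}\,\partial_{n+l}F_\lambda ,
\]
which cancels the second term of \eqref{vir}. Next,
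\[
\delta_n\mathsf{L}=-\sum_{p=0}^ny(x)^{n-p}y(\xi)^p,\qquad
\int_0^xy(\xi)^pd\xi=\int_0^yv^pf'(v)\,dv
=-\sum_{l\geq1}\frac{\ta_l\,y^{l+p}}{(l-1)!\,(l+p)}.
\]
Therefore
\[
\delta_nG_\lambda=-\frac12\sum_{p=1}^{n-1}\langle y^p\rangle_\lambda
\langle y^{n-p}\rangle_\lambda
-\sum_{l\geq1}\frac{\ta_l}{(l-1)!}\Big(\sum_{p=0}^n\frac1{l+p}\Big)
\langle y^{n+l}\rangle_\lambda ,
\]
and $\chi\,\delta_nG_\lambda$ cancels the last two terms of \eqref{vir}.
\end{proof}

\section{The equivariant cap}

\subsection{Overview}
Let $\C^*$ act on $\PP^1$ with tangent weight $s$ at $0$. Lift the
action to $L_j$ with weight $k_js$ at $0$ and weight $0$ at $\infty$.
Lift $\omega$ to the class of the point $0$. Let $\Cp_\mu$ be the
equivariant version of \eqref{GWdef} for $\PP^1$ relative to $\infty$.
By properness and the dimension constraint,
\[
\Cp_\mu\in\Q[s][[\theta,a,b]],\qquad
\Cp_\mu\big|_{s=0}=\GW_d(0\,|\,\kk)_\mu .
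\]
We factor $\Cp_\mu$ by localization over $\Q((1/s))[[\theta,a,b]]$ and
determine the singularity of the vertex factor at $s=0$.

\subsection{The vertex}
Let $\E$ be the Hodge bundle in genus $h$, and let
\[
\Omega_h=s^{h-1}c_{1/s}(\E^\vee)\,
\exp\Big(-\sum_{n\geq1}\frac{(2n)!}{B_{2n}}\gamma_n\ch_{2n-1}(\E)\Big).
\]
Under \eqref{Rdef}, the exponential becomes
$\prod_jc_{\theta_j}(\E^\vee)$. Define the connected series
\[
Z^c(w_1,\dots,w_l)=\sum_{h,n}\frac1{n!}\int_{\Mb_{h,l+n}}
\frac{\Omega_h\;a(\psi_{l+1})\cdots a(\psi_{l+n})}
{(w_1-\psi_1)\cdots(w_l-\psi_l)}.
\]
As usual, we include the unstable genus 0 terms $\ta(-w_1)/s$ for
$l=1$ and $1/(s(w_1+w_2))$ for $l=2$. Let $Z$ be the exponential of
the series with $l=0$, and let
\[
Z(w_1,\dots,w_l)=Z\cdot\sum_{\Pi}\prod_{I\in\Pi}Z^c(w_I),
\]
summed over set partitions $\Pi$ of $\{1,\dots,l\}$.

Mumford's formula \cite{Mum} reads
\[
\frac{(2n)!}{B_{2n}}\ch_{2n-1}(\E)=\kappa_{2n-1}-\sum_i\psi_i^{2n-1}
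+\frac12\iota_*\sum_{p+q=2n-2}(-1)^p\psi^p\bar\psi^q ,
\]
where $\iota$ is the gluing map onto the boundary. The pull-back of
$\Omega_h$ by $\iota$ is $s$ times the product of the classes $\Omega$
of the normalized curve. Hence, as in \cite{FP},
\begin{equation}\label{Dn}
\frac{\partial Z}{\partial\gamma_n}=\mathcal{D}_nZ,\qquad
\mathcal{D}_n=\sum_l\ta_l\partial_{l+2n-1}
-\frac s2\sum_{p+q=2n-2}(-1)^p\partial_p\partial_q .
\end{equation}
The $\mathcal{D}_n$ commute. The operator
$\Rh=\exp\sum\gamma_n\mathcal{D}_n$ is given by Givental's formula
\cite{Giv},
\begin{equation}\label{giv}
(\Rh\mathcal{F})(a)=\Big(e^{\frac s2\sum V_{pq}\partial_p\partial_q}
\mathcal{F}\Big)(a'),
\end{equation}
as is checked by differentiating in $\gamma_n$.

For a partition $\nu$ of length $l$, let
\[
Z_\nu=\frac1{\zz(\nu)}\prod_{i=1}^l\frac{\nu_i^{\nu_i}s^{1-\nu_i}}{\nu_i!}
\cdot Z(s/\nu_1,\dots,s/\nu_l).
\]
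Define $Z^\lambda$ by
$Z_\nu|_{\gamma=0}=\sum_\lambda Z^\lambda\sX_{\lambda\nu}$. In
particular, $Z=\Rh Z^\emptyset$.

\begin{lemma}\label{vertex}
$Z_\nu=\sum_\lambda(\Rh Z^\lambda)\,\sX_{\lambda\nu}\,\sR_\nu(s)$.
\end{lemma}

\begin{proof}
For a fixed genus and a fixed monomial in $\gamma$ and $a$, the
coefficient of $Z(w_1,\dots,w_l)$ is a homogeneous rational function of
$s$ and the $w_i$. Its degree drops by 2 with each unit of genus. The
expansion in the region $|w_1|\gg\dots\gg|w_l|$ is
$\Phi(w_1)\cdots\Phi(w_l)Z$, where
\[
\Phi(w)=\sum_{p\geq0}w^{-p-1}\partial_p+\frac1s\,\ta(-w).
\]
A direct calculation gives $[\Phi(w),\mathcal{D}_n]=w^{2n-1}\Phi(w)$.
By \eqref{Dn},
\[
\frac{\partial}{\partial\gamma_n}Z(w_1,\dots,w_l)
=\Big(\mathcal{D}_n+\sum_iw_i^{2n-1}\Big)Z(w_1,\dots,w_l).
\]
The identity holds for the expansions and hence for the rational
functions. Set $w_i=s/\nu_i$ and integrate in $\gamma$.
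\end{proof}

\subsection{Localization}
The contribution of $\infty$ is the rubber matrix
\[
\Psi_{\nu\mu}=\delta_{\nu\mu}+\zz(\nu)\sum_{h,n}\frac1{n!}
\int_{[\Mb^{\bullet\sim}_{h,n}(\PP^1,\nu,\mu)]^{vir}}
\frac{\prod_jc_{\theta_j}(\E^\vee)\prod_ia(\psi_i)}{-s-\psi_0},
\]
where $\psi_0$ is the cotangent class of the target at the end
carrying $\nu$. We have $\Psi=1+O(1/s)$, and $\Psi$ is independent of
$\kk$ and $b$.

Let $Y_\lambda(\theta,a)=\Rh Z^\lambda/\Rh Z^\emptyset$. Let
$\rho_j=1+k_j\theta_js$, and define
\[
\theta^\circ_j=\frac{\theta_j}{\rho_j},\qquad
\ta^\circ=\frac{\ta+sb}{\sqrt{\rho_1\cdots\rho_r}},\qquad
\Upsilon=\exp\sum_j\Big(k_j-\frac{\rho_j\log\rho_j}{\theta_js}\Big).
\]
The series $\Upsilon$ lies in $\Q[s][[\theta]]$ and equals 1 at $s=0$.

\begin{proposition}\label{loc}
$\displaystyle\ \Cp_\mu=\Upsilon^d\sum_{\lambda\vdash d}
Y_\lambda(\theta^\circ,a^\circ)\,(\sX\,\sR\,\Psi)_{\lambda\mu}$.
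\end{proposition}

\begin{proof}
In level 0, relative virtual localization \cite{GP,GV} gives
\[
\Cp_\mu=\sum_\nu\frac{Z_\nu}{Z}(\theta,a+sb)\,\Psi_{\nu\mu},
\]
compare \cite[Section 2]{OP2}. In general, only the classes
$c_{\theta_j}(-R^\bullet\pi_*f^*L_j)$ change. By the normalization
sequence, a genus $h$ vertex over $0$ contributes
$\rho_j^{h-1}c_{\theta_j^\circ}(\E^\vee)$. An edge of degree $e$,
together with its flag at $0$, contributes
\[
\prod_{i=0}^{k_je-1}\Big(1+\frac i\zeta\Big)^{-1}
=\frac{\zeta^{k_je}\,\Gamma(\zeta)}{\Gamma(\zeta+k_je)},\qquad
\zeta=\frac e{\theta_js}.
\]
The right side, in which $\Gamma$ is Euler's function, is also correct
for $k_j<0$.

We have $\zeta+k_je=\zeta\rho_j=e/(\theta_j^\circ s)$. By Stirling's
expansion, the product of the edge factors over $j$ is
\[
\sqrt{\rho_1\cdots\rho_r}\ \Upsilon^e\,\frac{R(s/e)}{R^\circ(s/e)},
\]
where $R^\circ$ is formed with $\theta^\circ$. A vertex of genus $h$
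with $l\geq1$ edges thus receives the factor
$(\rho_1\cdots\rho_r)^{(2h-2+l)/2}$. By the dilaton equation, the genus
$h$ part of $Z^c(w_1,\dots,w_l)$ is homogeneous of degree $2-2h-l$ in
$\ta$. The same is true of the unstable terms. The factor is therefore
absorbed by replacing $\ta+sb$ with $\ta^\circ$. We obtain
\[
\Cp_\mu=\Upsilon^d\sum_\nu\frac{Z_\nu}{Z}(\theta^\circ,a^\circ)\,
\frac{\sR_\nu}{\sR^\circ_\nu}\,\Psi_{\nu\mu},
\]
and Lemma \ref{vertex} completes the proof.
\end{proof}

\subsection{The singularity at $s=0$}
In this section, $O(s)$ denotes an element of $s\,\Q[s][[\gamma,a]]$
which vanishes at $\gamma=a=0$.

\begin{lemma}\label{rubber}
At $\theta=0$, the matrix $\sX\Psi\sX^{-1}$ is diagonal with entries
$e^{-(F_\lambda-F_\emptyset)/s}$.
\end{lemma}

\begin{proof}
On an unpointed rubber space of virtual dimension $n-1$, the integral
of $\psi_0^{n-1}$ is $1/n!$ times the double Hurwitz number
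$\sum_\lambda\sX_{\lambda\nu}\sX_{\lambda\mu}c_\lambda^n$, see
\cite{LLZ}. The Lemma follows for $a=0$.

For the dependence on $a$, we use two rules of rubber calculus
\cite[Section 1.5]{MP}. Fix a marking. First, $\psi_0$ is equivalent to
the divisor on which a node of the target separates the marking from
the end carrying $\nu$. Second, a rubber integral without $\psi_0$
equals the integral over the parameterized tube with $\omega$ inserted
at the marking. The two rules yield
\[
-s\,\partial_n\Psi=\Psi\,\mathsf{T}_n,\qquad
(\mathsf{T}_n)_{\nu\mu}=\zz(\nu)\,\partial_{b_n}\GW_d(0\,|\,0)_{\nu\mu}
\big|_{\theta=b=0}.
\]
By Proposition \ref{rank0}, $\sX\mathsf{T}_n\sX^{-1}$ is diagonal with
entries $\partial_n(F_\lambda-F_\emptyset)$.
\end{proof}

\begin{proposition}\label{wkb}
For every partition $\lambda$,
\[
Z^\lambda=\frac{\dim\lambda}{|\lambda|!}\,e^{F_\lambda/s+G_\lambda+O(s)},\qquad
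\Rh Z^\lambda=\frac{\dim\lambda}{|\lambda|!}\,
e^{W_\lambda/s+\Gamma_\lambda+O(s)}.
\]
\end{proposition}

\begin{proof}
The series $\log Z^\emptyset$ lies in $s^{-1}\Q[s][[a]]$. Its first two
coefficients generate the descendent integrals of $c_h(\E^\vee)$ and
$c_{h-1}(\E^\vee)$. The virtual class of constant maps to $\PP^1$ is
$c_h(\E^\vee)+2\omega\,c_{h-1}(\E^\vee)$. By Proposition \ref{rank0}
with $d=0$, the two coefficients are $F_\emptyset$ and $G_\emptyset$.

For $d\geq1$, set $\theta=b=0$ in Proposition \ref{loc}. By Lemma
\ref{rubber},
\[
Z^\lambda/Z^\emptyset=e^{(F_\lambda-F_\emptyset)/s}
\sum_\mu\Cp_\mu\,(\sX^{-1})_{\mu\lambda}.
\]
The sum lies in $\Q[s][[a]]$. At $a=0$, it is independent of $s$ for
dimension reasons. At $s=0$, it equals
$\frac{\dim\lambda}{d!}e^{G_\lambda-G_\emptyset}$ by Proposition
\ref{rank0}. The first formula is proven.

By \eqref{giv} and Wick's theorem, $\log\Rh Z^\lambda$ is a sum over
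connected graphs. Each edge carries $sV$, and each vertex has at worst
a simple pole in $s$. So the logarithm has at worst a simple pole.
Denote its first two coefficients, with the constant
$\log(\dim\lambda/|\lambda|!)$ omitted, by $W$ and $\Gamma$. Replace $V$
by $tV$, and take gradients with respect to $a'$. The heat equation
gives
\[
\dot W=\tfrac12V(dW,dW),\qquad
\dot\Gamma=V(dW,d\Gamma)+\tfrac12\tr(VW''),
\]
with initial values $F_\lambda$ and $G_\lambda$. The characteristics are
the lines $a'=a^*-tV\,dF_\lambda(a^*)$. Along them,
$dW=dF_\lambda(a^*)$ and $W''=F_\lambda''(1-tVF_\lambda'')^{-1}$.
Integration from $t=0$ to $t=1$ gives \eqref{Wdef} and \eqref{Gamdef}.
\end{proof}

The leading term in $s$ of
$\partial_{\gamma_n}\Rh Z^\lambda=\mathcal{D}_n\Rh Z^\lambda$, rewritten
with \eqref{EW}, is
\[
\frac{\partial W_\lambda}{\partial\gamma_n}
=\frac12[z^{2n}]\,\sE_\lambda(z)\sE_\lambda(-z).
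\]
Hence \eqref{etadef} reduces to \eqref{eta0} at $a=0$.

\section{Solving the theory}

\subsection{Spanning by caps}
Let $\mathsf{M}_{\nu\mu}$, for $\nu,\mu\vdash d$, be the coefficient of
$\prod_{\nu_i\geq2}b_{\nu_i-1}$ in the level 0 series $\Cp_\mu$. The
following triangularity argument is standard, compare \cite{PP}.

\begin{lemma}\label{inv}
The matrix $\mathsf{M}$ is invertible over $\Q[s][[\theta,a]]$.
\end{lemma}

\begin{proof}
We may set $\theta=a=0$. Consider a connected component of the domain
with genus $h$, degree $d'$, and $l'$ points over $\infty$. Its
contribution is a homogeneous polynomial in $s$ of degree
\[
\sum(\nu_i-1)-(2h-2+d'+l')\ \leq\ \sum(\nu_i-1)-(d'-l'),
\]
where the sums are over its markings. Equality holds only for $h=0$
and $l'=1$. The bounds add up to $l(\mu)-l(\nu)$, so
$\mathsf{M}_{\nu\mu}=0$ if $l(\mu)<l(\nu)$.

If $l(\mu)=l(\nu)$, all contributing components are rational and
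totally ramified, and each $\mu_i-1$ is the sum of the descendent
indices on its component. Then either $\mu=\nu$, or $\mu$ has fewer
parts exceeding 1 than $\nu$ has. The diagonal entry is a positive
multiple of the product of the connected invariants
$\langle\tau_{\nu_i-1}(\omega)\,|\,(\nu_i)\rangle=1/\nu_i!$, see
\cite{OP1}. So $\mathsf{M}$ is triangular with nonzero constants on the
diagonal.
\end{proof}

\subsection{Proof of Theorem \ref{full}}
We first show that the matrix
\[
\widetilde\sU=e^{\Wb/s}\,\sX\,\sR\,\Psi
\]
equals $\sU$. By Proposition \ref{loc},
\begin{equation}\label{fact}
\Cp_\mu=\sum_\lambda\widetilde Y_\lambda\widetilde\sU_{\lambda\mu},\qquad
\widetilde Y_\lambda=\Upsilon^de^{-\Wb_\lambda(\theta,a)/s}\,
Y_\lambda(\theta^\circ,a^\circ).
\end{equation}
Modulo $s^2$, we have $\theta_j^\circ=\theta_j-sk_j\theta_j^2$ and
$a^\circ=a+sb-\frac s2\sum_jk_j\theta_j\,\ta$. By Proposition
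\ref{wkb}, $\widetilde Y_\lambda$ lies in $\Q[s][[\theta,a,b]]$, and
\begin{equation}\label{Y0}
\widetilde Y_\lambda\big|_{s=0}=\Delta_\lambda\,
e^{\sum_nb_n\partial_n\Wb_\lambda}\prod_j\eta_{\lambda,j}^{k_j}.
\end{equation}

Extracting coefficients in $b$ from \eqref{fact} in level 0, we find
$\mathsf{M}=\mathsf{Y}\widetilde\sU$ for a square matrix $\mathsf{Y}$
over $\Q[s][[\theta,a]]$. At $\theta=a=0$, Lemma \ref{rubber} gives
$\widetilde\sU=\sX$. By Lemma \ref{inv}, $\mathsf{Y}$ is invertible, and
so $\widetilde\sU$ has entries in $\Q[s][[\theta,a]]$. Moreover,
\[
\sN\widetilde\sU=e^{\Wb/s}\,\sX\,\Psi=\sX+O(1/s).
\]
Thus $\widetilde\sU$ solves \eqref{Udef} and equals $\sU$.

Next, let $\zz$ be the diagonal matrix with entries $\zz(\mu)$. Since
$\sX^t\sX=\zz^{-1}$ and $\sR(-s)\sR(s)=1$,
\[
\sU(-s)^t\,\sU(s)=\Psi(-s)^t\,\zz^{-1}\,\Psi(s)=\zz^{-1}+O(1/s).
\]
The left side has no negative powers of $s$, so it equals $\zz^{-1}$.
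The rows of $\sU(0)$ therefore form an orthonormal basis for the
pairing used in the gluing formulas. By \eqref{fact}, the
nonequivariant cap has coordinates \eqref{Y0} in this basis.

Gluing two caps proves the Theorem for $g=m=0$. For $g=0$ and $m>0$,
attach level 0 caps, with independent variables $b^1,\dots,b^m$, at
the $m$ relative points. By Section \ref{gluing}, the outcome is the
absolute series at $b+b^1+\dots+b^m$. By orthonormality, the tensor in
the Theorem yields the same outcome. By Lemma \ref{inv} at $s=0$, a
tensor is determined by these contractions. The case $g=0$ follows.
Finally, genus $g$ is obtained from $\PP^1$ with $m+2g$ relative points
by gluing $g$ pairs of points. \qed

\subsection{Comparison with rank 2}
If the weights occur in opposite pairs, all $\gamma_n$ vanish. For
$a=0$, we then have $y_\lambda=x$, $\Delta_\lambda=\dim\lambda/d!$, and
$\sU=\sX$. The series \eqref{Kdef} is the hook length sum
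$-\sum_\Box\cosh(h(\Box)z)$, and
\[
\eta_{\lambda,j}=e^{c_\lambda\theta_j/2}\prod_{\Box\in\lambda}
\frac{\varsigma(h(\Box)\theta_j)}{h(\Box)\theta_j}.
\]
For $r=2$ and $\theta_1=-\theta_2=\ii u$, we recover
\cite[Theorem 7.1]{BP}.

For general weights, the first order term of \eqref{Gamdef} is
$\frac18c_\lambda\sum_j\theta_j$. When $d=r=2$ and
$\theta_1=\theta_2=u$, we obtain $\Delta_\lambda^{-2}=4\mp2u+\cdots$.
These are the first terms of the eigenvalues $4/(1\pm\sin\frac u2)$ of
\cite[Section 8]{BP}.

\section{Divergence in rank at least 3}

\subsection{Overview}
We prove Theorem \ref{div}. Set $a=b=0$, and restrict to the plane
\begin{equation}\label{plane}
\theta=(v,-v,12\epsilon,0,\dots,0).
\end{equation}
The $\gamma_n$ then depend only on $\epsilon$, and $\gamma_1=\epsilon$.
We work modulo $\epsilon^4$. The variable $v$ enters the level
operators through the transform
\[
\mathcal{T}H=\sum_{n\geq1}\frac{B_{2n}}{2n}\,v^{2n}\,[z^{2n}]H(z).
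\]
Let $H$ be even and meromorphic with poles in $2\pi\ii\mathbb{Z}$, and
suppose
\[
H=c\,(z-2\pi\ii)^{-p}+O\big((z-2\pi\ii)^{1-p}\big),\qquad p\geq1.
\]
Since $B_{2n}\sim-2(2n)!/(2\pi\ii)^{2n}$, subtraction of the polar parts
at $\pm2\pi\ii$ gives
\begin{equation}\label{growth}
[v^{M}]\,\mathcal{T}H=(C_p\,c+o(1))\,M!\,M^{p-2}(2\pi)^{-2M}
\end{equation}
for even $M$, with a constant $C_p\neq0$. We will find the required
poles in the order $\epsilon^2$ for nonzero level and in the order
$\epsilon^3$ for level 0.

\subsection{Expansion at $z=2\pi\ii$}
Fix $\lambda\vdash d$. We have
$\phi_\lambda(z;a^*)=R(-1/z)\sE_\lambda(z)$, and
$[z]\sE_\lambda=\langle x\rangle_\lambda+O(\epsilon)$. Comparing
nonpositive powers of $z$ by Lemma \ref{phi}, we find
\begin{gather*}
a_0^*=-\epsilon\langle x\rangle_\lambda+O(\epsilon^2),\qquad
a_1^*=-\tfrac12\epsilon^2\langle x\rangle_\lambda+O(\epsilon^3),\\
a_n^*=-[z^{n-1}]R+O(\epsilon^{n+1})\quad\text{for }n\geq2.
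\end{gather*}
Let $\hat y_\lambda(x)=y_\lambda(x)-y_\lambda(0)$. Inversion of $f$ gives
\begin{equation}\label{yhat}
\hat y_\lambda=x-\frac\epsilon2x^2
+\epsilon^2\Big(\frac5{12}x^3+\frac{\langle x\rangle_\lambda}2x\Big)
+\epsilon^3P_\lambda(x),
\end{equation}
where $\deg P_\lambda\leq4$ and $[x^4]P_\lambda$ is independent of
$\lambda$.

Write $z=2\pi\ii+\zeta$. Assign \emph{weight} $1$ to $\zeta$, weight $2$
to $\epsilon$, and weight $-1$ to $x$, $\xi$, and $\partial_z$. Let
$O_p$ denote terms of weight at least $p$. By \eqref{yhat},
\[
\hat y_\lambda-x=-\tfrac12\epsilon x^2+O_1,\qquad
\hat y_\lambda-\hat y_\emptyset=O_3 .
\]
Let $\sP_\lambda$ be the differential operator obtained from
$e^{z(\hat y_\lambda-x)}$ by replacing $x^n$ with $\partial_z^n$, placed
on the right. With $\alpha=-\pi\ii\epsilon$,
\[
\sP_\lambda=e^{\alpha\partial_z^2}+O_1,\qquad
\sP_\lambda-\sP_\emptyset=O_3 .
\]
Let $\hat\phi_\lambda=\sum_ie^{z\hat y_\lambda(x_i)}=\sP_\lambda\ee_\lambda$.
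Since $\ee_\lambda(2\pi\ii+\zeta)=-\ee_\lambda(\zeta)$, formula
\eqref{edef} gives
\begin{equation}\label{phiexp}
\hat\phi_\lambda=-\mathsf{A}(\alpha)+O_0,\qquad
\hat\phi_\lambda-\hat\phi_\emptyset=-d\,\zeta+O_2,
\end{equation}
where
\[
\mathsf{A}(\alpha)=e^{\alpha\partial_\zeta^2}\frac1\zeta
=\frac1\zeta+\frac{2\alpha}{\zeta^3}+\frac{12\alpha^2}{\zeta^5}
+\frac{120\alpha^3}{\zeta^7}.
\]
Here and below, expansions at the argument $-z$ are obtained by
changing the signs of $\zeta$ and $\alpha$.

Since $\sE_\lambda(z)\sE_\lambda(-z)=\hat\phi_\lambda(z)\hat\phi_\lambda(-z)$,
we conclude
\begin{equation}\label{Kpole}
K_\lambda=-\frac{d\,\zeta}2\big(\mathsf{A}(\alpha)+\mathsf{A}(-\alpha)\big)+O_1
=-d-\frac{12\,d\,\alpha^2}{\zeta^4}+O_1 .
\end{equation}

\subsection{Nonzero level}
Suppose $\kk\neq0$. Since $r\geq3$, we may reorder the bundles so that
$k_1+k_2\neq0$. By Theorem \ref{main} and \eqref{eta0}, the restriction
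of $\GW_d(g\,|\,\kk)$ to \eqref{plane} has the form
\[
\sum_{\lambda\vdash d}\sigma_\lambda(\epsilon)
\exp\big(v\beta_\lambda(\epsilon)-(k_1+k_2)\,\mathcal{T}K_\lambda\big),
\qquad\sigma_\lambda(0)=\Big(\frac{\dim\lambda}{d!}\Big)^{2-2g}.
\]
Write $K_\lambda=\sum_pK_{\lambda,p}\epsilon^p$. By \eqref{edef},
$K_{\lambda,0}$ is a finite sum of exponentials, so
$\mathcal{T}K_{\lambda,0}$ converges. The series in $v$ with
coefficients $O(M!\,(2\pi)^{-2M})$ form a ring, which contains the
convergent series. It also contains $\mathcal{T}K_{\lambda,1}$, because
$K_{\lambda,1}$ has at worst a double pole at $2\pi\ii$ by
\eqref{Kpole}.

Up to an element of this ring, the coefficient of $\epsilon^2$ in
$\GW_d(g\,|\,\kk)$ is
\[
-(k_1+k_2)\sum_\lambda\varphi_\lambda(v)\,\mathcal{T}K_{\lambda,2},
\]
where $\varphi_\lambda$ converges and
$\varphi_\lambda(0)=\sigma_\lambda(0)>0$. By \eqref{Kpole}, all
$K_{\lambda,2}$ have a pole of order 4 with the same leading
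coefficient. By \eqref{growth}, the coefficient of $\epsilon^2v^M$, for
even $M$, is asymptotic to a nonzero multiple of
$M!\,M^2(2\pi)^{-2M}$. Hence $\GW_d(g\,|\,\kk)$ diverges.

\subsection{Level 0}
Here we must differentiate $\Delta_\lambda$ transversally to
\eqref{plane}. Let $\ell(z)=\log(\varsigma(z)/z)$, an even function.

\begin{lemma}\label{theta}
We have
\[
\mathcal{B}_\lambda\Big(\frac{e^{zx}-e^{z\xi}}{x-\xi}\Big)
=\ee_\lambda(z)\,\ell(z)+\Theta_\lambda(z),
\]
where $\Theta_\lambda$ is a finite linear combination of the $e^{nz}$
with $n\in\mathbb{Z}+\frac12$. Moreover, $\Theta_\emptyset=0$ and
$\Theta_\lambda=-|\lambda|z+O(z^2)$.
\end{lemma}

\begin{proof}
The argument of $\mathcal{B}_\lambda$ is $\int_0^ze^{wx+(z-w)\xi}dw$. Let
$\ee^+=\ee_\lambda-1/z$. For $z>0$, the left side equals
\begin{multline*}
\frac12\int_0^z\ee^+(w)\ee^+(z-w)\,dw
-\int_0^z\frac{\ee^+(z)-\ee^+(w)}{z-w}\,dw\\
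=\lim_{\varepsilon\to0}\Big(\frac12\int_\varepsilon^{z-\varepsilon}
\ee_\lambda(w)\ee_\lambda(z-w)\,dw-\ee_\lambda(z)\log\frac z\varepsilon\Big).
\end{multline*}
Subtract $\frac12\ee_\lambda(z)\big(\coth\frac w2+\coth\frac{z-w}2\big)$
from the last integrand. The subtracted term and the logarithm together
yield $\ee_\lambda\ell$.

The remainder is rational in $e^w$ without poles in $\C^*$, so it is a
Laurent polynomial. Expanding for $0<w<z$, we see that its coefficient
of $e^{nw}$ is
\[
\sum_{i\,:\ x_i+n\in\{x_1,x_2,\dots\}}e^{zx_i}\ -\ e^{-z\max(n,0)}\,\ee_\lambda(z).
\]
This is a finite combination of half-integral exponentials. It vanishes
if $n=0$ or $\lambda=\emptyset$. Integration gives the stated form of
$\Theta_\lambda$. Finally, the left side of the Lemma is
$-\langle x\rangle_\lambda z+O(z^2)$, while
$\ee_\lambda\ell=z/24+O(z^2)$.
\end{proof}

\begin{lemma}\label{Jpole}
On \eqref{plane}, there is an even meromorphic function $J_\lambda$,
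with poles in $2\pi\ii\mathbb{Z}$, which satisfies
\[
\frac{\partial(\Gamma_\lambda-\Gamma_\emptyset)}{\partial\gamma_n}
=[z^{2n}]J_\lambda\quad\text{for }n\geq2,\qquad
J_\lambda=2\pi\ii\,d\cdot\frac{160\,\alpha^3}{\zeta^6}+O_1 .
\]
\end{lemma}

\begin{proof}
Let $H=\frac12\phi_\lambda(z;a)\phi_\lambda(-z;a)$. By \eqref{ddF},
$\nabla_{-z}\nabla_zF_\lambda$ is a multiple of $z^2$. For $n\geq2$,
Proposition \ref{wkb} therefore gives
\[
\frac{\mathcal{D}_nZ^\lambda}{Z^\lambda}\equiv
[z^{2n}]\Big(\frac Hs+\phi_\lambda(-z)\nabla_zG_\lambda\Big)\pmod s .
\]
Since $\partial_{\gamma_n}\Rh=\Rh\,\mathcal{D}_n$, the derivative
$\partial_{\gamma_n}\Gamma_\lambda$ is the first variation of
\eqref{Gamdef} when $F_\lambda$ and $G_\lambda$ vary by these two terms.
Let $\widetilde V=(1-VF''_\lambda)^{-1}V$, so that
$\widetilde V_{pq}=O(\epsilon^{p+q+1})$. The point $a^*$ varies by
$[z^{2n}]\widetilde V\,dH$. Hence $\partial_{\gamma_n}\Gamma_\lambda$ is
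the coefficient of $z^{2n}$ in
\begin{equation}\label{var}
\phi_\lambda(-z)\nabla_zG_\lambda+\sum_qu_q\,\partial_qH
+\frac12\sum_{p,q}\widetilde V_{pq}\,\partial_p\partial_qH,
\end{equation}
evaluated at $a^*$, with $u_q=O(\epsilon^{q+1})$ independent of $z$ and
$n$. Let $J_\lambda$ be the even part of the difference of \eqref{var}
for $\lambda$ and for $\emptyset$.

The two sums in \eqref{var} are $O_1$. Indeed,
$\partial_qy=y'y^q/q!$ implies $\partial_qH=O_{-2-q}$ and
$\partial_p\partial_qH=O_{-2-p-q}$, which suffices unless all indices
are 0. In that case, $\partial_0\phi_\lambda=z\phi_\lambda+O_0$ and
$\partial_0^2\phi_\lambda=z^2\phi_\lambda+O_0$, so $\partial_0H$ and
$\partial_0^2H$ are $O_{-1}$.

For the first term, we apply $\mathcal{B}_\lambda$ to the identity
\[
\nabla_z\mathsf{L}=z\,\frac{e^{zy(x)}-e^{zy(\xi)}}{x-\xi}
+ze^{zy(x)}\partial_x\mathsf{L}+ze^{zy(\xi)}\partial_\xi\mathsf{L}.
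\]
The factors $e^{\pm zy_\lambda(0)}$ cancel, and Lemma \ref{theta} gives
\[
\phi_\lambda(-z)\nabla_zG_\lambda
=z\,\hat\phi_\lambda(-z)\big(\ell\,\hat\phi_\lambda+S_\lambda+Q_\lambda\big)(z),
\]
where
\[
S_\lambda=[\sP_\lambda,\ell]\,\ee_\lambda+\sP_\lambda\Theta_\lambda,\qquad
Q_\lambda=\mathcal{B}_\lambda\big(e^{z\hat y_\lambda(x)}\partial_x\mathsf{L}
+e^{z\hat y_\lambda(\xi)}\partial_\xi\mathsf{L}\big).
\]
The term $z\ell(z)\hat\phi_\lambda(z)\hat\phi_\lambda(-z)$ is odd and
drops out. Both $S_\lambda$ and $Q_\lambda$ are meromorphic with poles
in $2\pi\ii\mathbb{Z}$.

We estimate $Q_\lambda$. The first derivatives of $\mathsf{L}$ are
$-\epsilon/2+O_3$. A bracket against $e^{zx}$, or an integration in
$\xi$, lowers the weight by at most 1. Since
$\langle1\rangle_\lambda=0$, the double bracket in $Q_\lambda$ is $O_2$.
The integral term is $O_0$. Replacing $\hat y_\lambda$ by
$\hat y_\emptyset$ changes it by $O_3$. Replacing
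$\langle\ \rangle_\lambda$ by $\langle\ \rangle_\emptyset$ changes it by
$\epsilon$ times a holomorphic function. So
\[
Q_\lambda=O_0,\qquad Q_\lambda-Q_\emptyset=O_2 .
\]

Since $\ell'=1/\zeta+O_0$ and $\Theta_\lambda(z)=d\,\zeta+O_2$, we have
\[
S_\lambda=-\mathsf{B}(\alpha)+O_0,\qquad
S_\lambda-S_\emptyset=-d\,\mathsf{C}(\alpha)+O_2,
\]
where
\begin{align*}
\mathsf{B}(\alpha)&=[e^{\alpha\partial_\zeta^2},\log\zeta]\,\frac1\zeta
=-\frac{3\alpha}{\zeta^3}-\frac{25\alpha^2}{\zeta^5}
-\frac{294\alpha^3}{\zeta^7},\\
\mathsf{C}(\alpha)&=[e^{\alpha\partial_\zeta^2},\log\zeta]\,\zeta-\zeta
=-\zeta+\frac\alpha\zeta+\frac{\alpha^2}{\zeta^3}+\frac{4\alpha^3}{\zeta^5}.
\end{align*}
By \eqref{phiexp}, the weight 0 part of $J_\lambda$ is $-2\pi\ii\,d$
times the part of
$\zeta\mathsf{B}(\alpha)+\mathsf{A}(-\alpha)\mathsf{C}(\alpha)$ which is
odd in $\alpha$, and there are no terms of negative weight. The
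coefficient of $\alpha\zeta^{-2}$ is $-3+2+1=0$. The coefficient of
$\alpha^3\zeta^{-6}$ is $-294+120+12-2+4=-160$.
\end{proof}

Let $\kk=0$ and $g\neq1$. By Theorem \ref{main}, on \eqref{plane} and
apart from the coefficient of $v^2$,
\[
v^2\frac{\partial}{\partial\theta_1}\GW_d(g\,|\,0)
=(2-2g)\,\mathcal{T}\Big(\sum_{\lambda\vdash d}
\Delta_\lambda^{2-2g}J_\lambda\Big).
\]
The $\Delta_\lambda$ are series in $\epsilon$ with positive constant
terms. By Lemma \ref{Jpole}, the coefficient of $\epsilon^3$ in the sum
has a pole of order exactly 6. By \eqref{growth}, $\GW_d(g\,|\,0)$
diverges.

\subsection{Proof of Theorem \ref{div}}
The case $g=1$, $\kk=0$ is immediate from Theorem \ref{main}. In all
other cases, we have shown that $\GW_d(g\,|\,\kk)$ converges in no
neighborhood of $\theta=0$. Let $P_M$ be its homogeneous part of degree
$M$.

Suppose $\mathsf{Z}'_d(N)$ has positive radius of convergence for a set
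of weights of positive measure. By \eqref{residue}, there are a
constant $C$ and a bounded set $E\subset\C^r$ of positive measure on
which $|P_M|\leq C^M$ for all $M\geq1$. Let $D\supset E$ be a polydisc
centered at 0. By the Remez inequality \cite{BG}, there is a constant
$C'$ for which
\[
\sup_D|P|\leq(C')^{\deg P}\sup_E|P|
\]
for all polynomials $P$. Then $\sum_MP_M$ converges near 0, a
contradiction. \qed

\section{Further directions}
Theorem \ref{div} leaves a set of weights of measure 0 undecided. The
series converge when the weights occur in opposite pairs. The
conjectures of \cite{BS,GPS} predict convergence for Calabi-Yau bundles
of rank 4 when $\sum t_j=0$. We have neither classified the convergent
weights nor proven these conjectures. Theorem \ref{main} turns both
questions into statements about the solutions of \eqref{bethe0}.

\end{document}
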